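\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PGW}{\mathsf{PGW}}
\newcommand{\UGW}{\mathsf{UGW}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Analyticity of the Growth Rate of the Number of\\
Spanning Trees of the Giant Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(c)$ be the exponential growth rate, per vertex, of the number of
spanning trees of the giant component of $\mathcal G(n,c/n)$. Lyons, Peled and
Schramm showed that $f$ is strictly increasing and $C^\infty$ on $(1,\infty)$.
We prove that $f$ is real analytic there, which answers a question of Lyons.
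In fact, $f$ is holomorphic in a sector with vertex $1$, and the vertex is a
singularity: $f(1+\eps)\sim\frac13\eps^2\log(1/\eps)$. We also give exact
formulas for $f$ and $f'$, and an explicit lower bound on $f'$ that is
asymptotically exact at both ends of $(1,\infty)$. Analyticity extends to every
supercritical degree distribution with finite mean. Monotonicity under
percolation extends to the log-concave ones, but not to all.
\end{abstract}

\section{Introduction}

For a sparse connected graph $\Gamma$, the number $\tau(\Gamma)$ of spanning
trees is typically exponential in the number $|\Gamma|$ of vertices, and Lyons
\cite{L05} showed that the exponential rate is determined by the local
structure of $\Gamma$. One of his examples was the {\bf giant component}
$\Gamma_n$ of the Erd\H{o}s-R\'enyi graph $\mathcal G(n,c/n)$, $c>1$. Let
$\PGW(c)$ denote the Galton-Watson tree with Poisson$(c)$ offspring, $q=q(c)$
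its extinction probability, and $\theta=\theta(c):=1-q$. Let
$\mathsf p_k(o;T)$ be the $k$-step return probability of simple random walk on
$T$ started at $o$. Then $|\Gamma_n|^{-1}\log\tau(\Gamma_n)$ converges in
probability to the {\bf tree entropy}
\begin{equation}\label{e.ent}
f(c):=\E\Big[\log\deg o-\sum_{k\ge1}\frac{\mathsf p_k(o;T)}{k}\Bigm|
T\text{ is infinite}\Big],
\end{equation}
where $(T,o)$ is a $\PGW(c)$ tree.

Lyons asked whether $f$ is strictly increasing and real analytic on
$(1,\infty)$, and also asked for a formula for $f$. Lyons, Peled and Schramm
\cite{LPS} settled monotonicity by proving that $f'(c)>(c-1)e^{-cq}/c^2$. They
also proved that $f$ is $C^\infty$, leaving open both analyticity and the
behavior of $f'$ at $1$. Their proof of smoothness continues the $k$th term of
\eqref{e.ent} to a complex neighborhood of width of order $1/k$ and uses the
bound $\exp(-ak^{1/6})$ of Piau \cite{Piau} on the mean return probability. The
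exponent $1/6$ was recently improved to the optimal $1/3$ in \cite{HMT}, but
since the neighborhoods shrink, this still does not give analyticity. We know
of no earlier work that does.

Write $H(x):=-x\log x-(1-x)\log(1-x)$.

\begin{theorem}\label{t.main}
The function $f$ extends holomorphically to the sector
\[
\Sigma:=\big\{c\in\mathbb C:\ |\Im c|<(\Re c-1)/8\big\}.
\]
In particular, it is real analytic on $(1,\infty)$. For $c>1$, with $\mu:=cq$
and $\xi:=(c+\mu-2)/(c-\mu)$, we have
\begin{equation}\label{e.main}
f'(c)\ \ge\ \frac\theta2\Big(\log\frac1\xi-\frac{\mu}{1-\mu}H(\xi)\Big)
\ >\ \frac{1-\mu}{c}\ >\ \frac{c-1}{c^2}\,.
\end{equation}
The ratio of the two sides of the first inequality tends to $1$ both as
$c\downarrow1$ and as $c\to\infty$.
\end{theorem}

One may ask whether analyticity persists at $c=1$, where $f(1):=0$. It does
not. The {\bf Yule tree} starts with a single edge at its root, each edge has
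two child edges, and the edges have independent Exponential$(1)$ resistances.
Let $\cR$ be its effective resistance from the root to infinity, and put
$\omega:=\E\log(\cR_1+\cR_2)$. Throughout, the subscripts $1,2$ on a random
object indicate independent copies.

\begin{theorem}\label{t.crit}
We have $\log3\le\omega\le\log4$ and, as $\eps\downarrow0$,
\begin{align*}
f(1+\eps)&=\frac{\eps^2}{3}\Big(\log\frac1\eps+\omega+\frac13+o(1)\Big),\\
f'(1+\eps)&=\frac{2\eps}{3}\Big(\log\frac1\eps+\omega-\frac16+o(1)\Big).
\end{align*}
\end{theorem}

Thus $f$ is $C^1$ on $[1,\infty)$ with $f'(1)=0$, but has no finite second
derivative at $1$. Together, the two theorems show that for every $c>1$, the
radius of convergence of the Taylor series of $f$ at $c$ lies between $(c-1)/9$
and $c-1$.

Analyticity does not depend on the degrees being Poisson. Let $\pi$ be a law on
$\{0,1,2,\dots\}$ with generating function $G$ and mean $m\in(0,\infty)$, and
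put $g:=G'/m$. In the {\bf unimodular Galton-Watson tree} $\UGW(\pi)$, the
number of children has generating function $G$ at the root and $g$ at all other
vertices. This is the local limit of the configuration model with degree
distribution $\pi$. Call $\pi$ {\bf supercritical} if $g'(1)\in(1,\infty]$, and
in that case let $h(\pi)$ be the right-hand side of \eqref{e.ent} for
$\UGW(\pi)$. Bond percolation with parameter $p$ replaces $\pi$ by the law
$\pi^{(p)}$ with generating function $G(1-p+pz)$. Put $f_\pi(p):=h(\pi^{(p)})$
for $p>p_{\rm c}:=1/g'(1)$.

\begin{theorem}\label{t.gen}
Let $\pi$ be supercritical with finite mean.
\begin{enumerate}
\item[(i)] The function $f_\pi$ is real analytic on $(p_{\rm c},1]$. Also, $h$
is real analytic along every path of supercritical laws that is real analytic
for the norm $\|\pi\|:=\sum_k(k+1)|\pi_k|$.
\item[(ii)] If the sequence of tails $\pi[k,\infty)$ is log-concave, then
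$f_\pi'>0$ on $(p_{\rm c},1]$.
\item[(iii)] There is a law $\pi$ with two atoms for which $p_{\rm c}<1/2$ and
$f_\pi(1/2)>f_\pi(1)$.
\end{enumerate}
\end{theorem}

Part (ii) covers all log-concave laws, and so includes percolation on random
$d$-regular graphs for every $d\ge3$. The known route to monotonicity is through
stochastic domination of trees conditioned to survive \cite{LPS,L10}. Outside
the Poisson case, Broman \cite{B14,B15} proved such domination for geometric
offspring and for binomial offspring with two or three trials. Our proof does
not use domination.

The key to Theorems \ref{t.main} and \ref{t.crit} is the following pair of
formulas. Let $R$ be the effective resistance from the root to infinity in a
$\PGW(c)$ tree, and let $\E^*$ denote expectation when each tree involved is
conditioned to be infinite.

\begin{theorem}\label{t.form}
Let $\Phi(x):=\frac x2(1+e^{-x})-1+e^{-x}$ and
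$\psi(s):=c\theta\,\E^*[1-e^{-s/(1+R)}]$. For $c>1$,
\[
\theta f=\int_0^\infty\Big((1-e^{-s})\Phi(c\theta)-\Phi(\psi(s))\Big)
\frac{ds}s\,,\qquad
(\theta f)'=\frac{\theta^2}2\,\E^*\log(1+R_1+R_2)\,.
\]
\end{theorem}

The function $\psi$ is obtained by iterating the map
$\psi\mapsto cK(1-e^{-\psi})$, where $K$ is an explicit integral operator with
a positive kernel. This iteration makes sense for complex $c$, and positivity
lets us bound all the iterates by one explicit function.

Some of our tools are borrowed. Laplace transforms of conductances on diluted
trees go back to Stinchcombe \cite{St}. Our iteration has the form of the
survival equation of Bollob\'as, Janson and Riordan \cite{BJR}, whose own
analyticity theorem needs a square-integrable kernel on a probability space and
does not apply to $K$. Lemma \ref{l.bethe} is a Bethe, or cavity, formula.
Versions of it appear in \cite{BBGSS} for Jacobi matrices on trees and in
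\cite[Section 4.2]{McK} for a deformed Laplacian, the latter proved by the same
method as here.

\section{Resistances}

We treat all degree distributions at once. Call $(\pi,p)$ {\bf admissible} if
$pg'(1)>1$ and either $p\le1$ or $\pi$ is Poisson$(1)$. In the latter case,
which we call the {\bf Poisson case}, we have $G(z)=g(z)=e^{z-1}$, we write $c$
for $p$, and $f_\pi=f$. Fix an admissible pair. Standard facts on networks and
branching processes can be found in \cite{LP}.

Let $\mathcal T$ be the Galton-Watson tree with offspring generating function
$g(1-p+pz)$. Let $\theta=1-q$ be its survival probability, and put
\[
y:=p\theta,\qquad \mu:=pg'(1-y).
\]
Then $q=g(1-y)$ and $\mu<1$. Let $C$ be the effective conductance of
$\mathcal T$ from the root to infinity, and put $R:=1/C$ and
$B:=C/(1+C)=1/(1+R)$. We write $\P^*$ and $\E^*$ when every copy of
$\mathcal T$ involved is conditioned to survive, and we set
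\[
S:=1+R_1+R_2\,.
\]
Under $\P^*$, the vertices with infinitely many descendants form a
Galton-Watson tree, the {\bf backbone}. Its offspring variable $Z\ge1$ satisfies
$\P^*[Z=1]=\mu$. Put $\zeta:=\E^*[1/Z]\le(1+\mu)/2$.

\begin{lemma}\label{l.res}
We have $\E^*[1+R]\le1/(1-\zeta)\le2/(1-\mu)$.
\end{lemma}

\begin{proof}
The unit flow that splits equally at each vertex of the backbone has expected
energy $\zeta^n$ on the $n$th level of edges. Apply Thomson's principle.
\end{proof}

Now let $(T,o)$ be a $\UGW(\pi^{(p)})$ tree, with effective conductance $C_o$
from $o$ to infinity. For neighbors $x,v$, let $T_{xv}$ be the component of $x$
after the edge $xv$ is deleted, rooted at $x$. Since $g=G'/m$, we have
\begin{equation}\label{e.bias}
\E\sum_{x\sim o}\varphi(T_{xo},T_{ox})
=mp\,\E\,\varphi(\mathcal T_1,\mathcal T_2)
\end{equation}
for nonnegative or integrable $\varphi$.

Let $N$ be the number of neighbors $x$ of $o$ for which $T_{xo}$ is infinite.
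Its generating function is $G(1-y+yz)$, so
\begin{equation}\label{e.N}
\E N=my,\qquad \P[N=1]=myq,\qquad \P[N=2]=my\theta\mu/2\,.
\end{equation}
Define
\[
\Theta:=\P[N\ge1]=1-G(1-y),\qquad
\ell:=\tfrac12\E[N;N\ge2]=\tfrac12mp\theta^2,
\]
\[
\xi:=1-\P[N\ge2]/\ell,\qquad F:=\Theta f_\pi(p).
\]
By \eqref{e.N}, $\E[N;N\ge3]=2\ell(1-\mu)>0$, whence $0<\xi<1$. In the Poisson
case, $\Theta=\theta$, $\mu=cq$, $y=c-\mu$ and $\P[N=1]=\mu\theta$. Hence
$1-\xi=2(1-\mu)/y$, in agreement with the notation of Theorem \ref{t.main}.

\begin{lemma}\label{l.bethe}
We have
\[
F=\E[\log C_o;\,C_o>0]
-\frac{mp}2\,\E\Big[\log\frac{B_1+C_2}{1+C_2};\ C_1+C_2>0\Big],
\]
and both expectations converge absolutely.
\end{lemma}

\begin{proof}
The fraction equals $1-(1-B_1)(1-B_2)$, which lies between $\max(B_1,B_2)$ and
$1$. Also, $C_o$ is a sum of $\deg o$ independent copies of $B\le1$. Absolute
convergence therefore follows from $m<\infty$ and Lemma \ref{l.res}.

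Suppose that $T$ is infinite and $t>1$. For neighbors $x,v$, let $a_{xv}(t)$ be
the expectation of $t^{-n}$, where $n\le\infty$ is the time at which simple
random walk started at $x$ first hits $v$. Put
$D_x:=t\deg x-\sum_{v\sim x}a_{vx}$. Conditioning on the first step gives
$1/a_{xv}=D_x+a_{vx}$, and thus the first of the following identities; the
second is the decomposition into excursions from $o$:
\[
1-a_{xv}a_{vx}=a_{xv}D_x=a_{vx}D_v,\qquad
\sum_{k\ge0}\mathsf p_k(o;T)t^{-k}=\frac{t\deg o}{D_o}\,.
\]
Consider
\begin{align*}
V(t)&:=\log(t\deg o)-\sum_{k\ge1}\frac{\mathsf p_k(o;T)}{k\,t^k}\,,\\
W(t)&:=\log D_o-\frac12\sum_{x\sim o}\log(1-a_{ox}a_{xo})\,.
\end{align*}
The identities above give $V'(t)=(\deg o)/D_o$ and
\[
W'(t)-V'(t)=\frac12\sum_{x\sim o}
\Big(\frac{a'_{ox}}{D_x}-\frac{a'_{xo}}{D_o}\Big).
\]
We have $a_{xv}\le1/t$, $|a'_{xv}|\le1/(t-1)$ and $D_x\ge(t-1)\deg x$. Thus the
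summand is bounded, locally uniformly in $t$, and it is an antisymmetric
function of $(T_{xo},T_{ox})$. By \eqref{e.bias},
$\E[W(t)-V(t);\,T\text{ is infinite}]$ has derivative $0$. It tends to $0$ as
$t\to\infty$, so it vanishes for all $t>1$.

As $t\downarrow1$, $a_{xv}$ increases to the probability of ever hitting $v$
from $x$. This equals $1/(1+C(T_{xv}))$, where $C(T_{xv})$ is the effective
conductance of $T_{xv}$. Consequently, $D_o$ decreases to $C_o$. The lemma
follows from monotone convergence, applied to each term of $V$ and $W$, and
\eqref{e.bias}.
\end{proof}

Put $b(r):=(1+r)\log(1+r)-r\log r$. The first identity below is an analogue of
Foster's theorem.

\begin{lemma}\label{l.upper}
We have $\E^*[1/S]=\xi$ and
\begin{equation}\label{e.FR}
F=\ell\,\E^*\Big[\frac{b(R_1)+b(R_2)-\log S}{S}\Big],
\end{equation}
where the integrand is nonnegative. Moreover, $F\le\ell H(\xi)$.
\end{lemma}

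\begin{proof}
Weight each neighbor of $o$ by its share of $C_o$. Then \eqref{e.bias} gives,
for $\varphi\equiv1$ and for $\varphi=\log$,
\begin{equation}\label{e.share}
\E[\varphi(C_o);\,C_o>0]
=mp\,\E\Big[\frac{B_1}{B_1+C_2}\,\varphi(B_1+C_2);\ C_1>0\Big].
\end{equation}
When $C_1$ and $C_2$ are both positive,
\[
B_1+C_2=\frac S{(1+R_1)R_2},\quad \frac{B_1}{B_1+C_2}=\frac{R_2}S,\quad
\frac{B_1+C_2}{1+C_2}=\frac S{(1+R_1)(1+R_2)}.
\]
Taking $\varphi\equiv1$, we get
$\Theta=myq+2\ell\,\E^*[R_2/S]=\P[N=1]+\ell\,\E^*[1-1/S]$, which is the first
claim.

Next take $\varphi=\log$ and substitute \eqref{e.share} into Lemma
\ref{l.bethe}. The event that exactly one of $C_1,C_2$ is positive contributes
$mpq\,\E[\log B;\,C>0]$ to each of the two terms, and these contributions
cancel. What remains is
\[
F=\ell\,\E^*\Big[\frac{2R_2}S\log\frac S{(1+R_1)R_2}
-\log\frac S{(1+R_1)(1+R_2)}\Big].
\]
Symmetrizing in $R_1,R_2$ gives \eqref{e.FR}. The integrand there is nonnegative
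because $b(r)\ge\log(1+r)$.

Finally, $b$ is concave, and the derivative of $2b(r)-b(2r)$ is
$2\log\big(1+\frac1{1+2r}\big)\le\frac2{1+2r}$. With $r:=(R_1+R_2)/2$, it
follows that
\[
b(R_1)+b(R_2)-\log S\le2b(r)-\log(1+2r)\le b(2r)=S\,H(1/S).
\]
Hence $F\le\ell\,\E^*H(1/S)\le\ell H(\xi)$ by Jensen's inequality.
\end{proof}

\section{Laplace Transforms}

For $r,s>0$, put $u_r(s):=1-e^{-s/r}$. We shall often use the fact that
\begin{equation}\label{e.mono}
r\,u_r(s)\text{ is increasing in }r.
\end{equation}
For bounded measurable $\chi:(0,\infty)\to\mathbb C$, define
\[
K\chi(s):=\int_0^\infty k(s,t)\chi(t)\,\frac{dt}t,\qquad
k(s,t):=e^{-s-t}\sum_{n\ge1}\frac{(st)^n}{n!\,(n-1)!}\,.
\]
The kernel $k$ is positive and symmetric. Termwise integration shows that $K$
maps $e^{-as}$ to $e^{-sa/(1+a)}-e^{-s}$ for $a\ge0$. Hence
\begin{equation}\label{e.K}
K1=u_1,\qquad Ku_r=u_{r+1}\,.
\end{equation}
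In other words, $K$ adds a unit resistor in series.

Define
\[
\rho(s):=\E[1-e^{-sC}],\qquad \psi(s):=p\,\E[1-e^{-sB}].
\]
By \eqref{e.K} and the parallel law, $\psi=pK\rho$ and $\rho=1-g(1-\psi)$.
Define $\rho_n$ and $\psi_n$ in the same way, using the conductance from the
root to generation $n$ in place of $C$. Then
\begin{equation}\label{e.rec}
\rho_0=1,\qquad \psi_n=pK\rho_n,\qquad \rho_{n+1}=1-g(1-\psi_n),
\end{equation}
and $\rho_n\to\rho$, $\psi_n\to\psi$ pointwise. Since $e^{-x}\le1/x$, Lemma
\ref{l.res} yields
\begin{equation}\label{e.tail}
0\le\theta-\rho(s)\le\frac2{(1-\mu)s},\qquad
0\le y-\psi(s)\le\frac{2p}{(1-\mu)s}\,.
\end{equation}

For a function $\chi$ with a limit $\chi(\infty)$, write
\[
\cL[\chi]:=\int_0^\infty\big(\chi(\infty)u_1(s)-\chi(s)\big)\frac{ds}s
\]
when the integral converges absolutely. This is linear in $\chi$, and
$\cL[u_r]=\log r$ by Frullani's integral. Set
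\[
\Phi(x):=\frac x2\big(G'(1)+G'(1-x)\big)-1+G(1-x).
\]
Since $2\Phi'(x)=G'(1)-G'(1-x)-xG''(1-x)$ and $G'$ is convex, we have
\begin{equation}\label{e.lip}
0\le\Phi'\le m/2\quad\text{on }(0,y].
\end{equation}
The Poisson case of the next lemma is the first formula of Theorem
\ref{t.form}.

\begin{lemma}\label{l.lap}
We have $F=\cL[\Phi(\psi)]$.
\end{lemma}

\begin{proof}
Since $\E e^{-sC_o}=G(1-\psi(s))$, Frullani's integral gives
\[
\E[\log C_o;\,C_o>0]=-\cL[1-G(1-\psi)].
\]
Considering separately the cases $C_2>0$ and $C_2=0$, we also get
\[
-\mathbf 1_{\{C_1+C_2>0\}}\log\frac{B_1+C_2}{1+C_2}
=\cL\big[e^{-sC_2}(1-e^{-sB_1})\big]+\cL\big[1-e^{-sB_2}\big].
\]
The expectation of the right-hand side is $p^{-1}\cL[(1-\rho)\psi+\psi]$. In
each of these three uses of Fubini's theorem, the integrand has constant sign
in $s$ for each realization. The absolute value of its integral is at most
$|\log C_o|\mathbf 1_{\{C_o>0\}}$ or
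$\sum_{i}\log(1+R_i)\mathbf 1_{\{C_i>0\}}$, so the interchange is justified. Now
apply Lemma \ref{l.bethe} and the identity $m(1-\rho)=G'(1-\psi)$.
\end{proof}

\section{Analyticity}

We now run the recursion \eqref{e.rec} with complex data. The first lemma says
that it is enough to keep the iterates bounded.

\begin{lemma}\label{l.cont}
Let $U\subset\mathbb C$ be open and convex. Let $(\pi,p)$ depend continuously on
$z\in U$ and be admissible for $z$ in a nondegenerate compact real interval
$I\subset U$. Suppose that for all $n$ and $s$, the functions $\rho_n(s)$,
$\psi_n(s)$ and $\Phi(\psi_n(s))$ given by \eqref{e.rec} are defined and
holomorphic on $U$, and that
\begin{equation}\label{e.bdd}
|\rho_n(s)|\le A,\qquad |\psi_n(s)|+|\Phi(\psi_n(s))|\le A\,u_1(s),
\end{equation}
where $A$ is a locally bounded function of $z$ alone. Then these three sequences
converge to holomorphic functions on $U$, still denoted $\rho$, $\psi$ and
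$\Phi(\psi)$. If $\chi$ is any of them, then $\chi(\infty)$ exists and is
holomorphic, and on each compact subset of $U$ there are $A',\gamma>0$ with
\begin{equation}\label{e.decay}
|\chi(s)-\chi(\infty)|\le A's^{-\gamma}\qquad(s\ge1).
\end{equation}
The same bound holds for $\partial_z\chi$. Finally, $\cL[\Phi(\psi)]$ is
holomorphic on $U$, may be differentiated under the integral sign, and equals
$F$ wherever $(\pi,p)$ is admissible.
\end{lemma}

\begin{proof}
The sequences converge on $I$, hence on $U$ by Vitali's theorem. The extinction
probability of a supercritical branching process is continuous in the offspring
law, so $\mu$ is continuous on $I$ and $\max_I\mu<1$. By \eqref{e.tail} and
\eqref{e.lip}, we have $\chi(s)-\chi(s')=O(1/s)$ uniformly for $z\in I$ and
$s'\ge s\ge1$.

We use the two-constants theorem \cite[Section 4.3]{Ran} in the following form.
If $U'\supset I$ is a bounded convex domain and $Q\subset U'$ is compact, then
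there is $\gamma>0$ such that $\sup_Q|\varphi|\le(\sup_I|\varphi|)^\gamma$ for
every holomorphic $\varphi$ on $U'$ with $|\varphi|\le1$. Apply this to a fixed
multiple of $\chi(s)-\chi(s')$, with $U'$ relatively compact in $U$. It shows
that $\chi(s)$ converges locally uniformly as $s\to\infty$ and that
\eqref{e.decay} holds. Cauchy's estimates give the same for $\partial_z\chi$.

By \eqref{e.bdd} for $s\le1$ and \eqref{e.decay} for $s\ge1$, the integrand of
$\cL[\Phi(\psi)]$ is dominated, locally uniformly in $z$, by an integrable
function. Together with Lemma \ref{l.lap}, this proves the last sentence.
\end{proof}

In the Poisson case, \eqref{e.rec} reads $\psi_n=cK\rho_n$ and
$1-\rho_{n+1}=e^{-\psi_n}$, so all the iterates are entire functions of $c$. The
next lemma supplies the function that bounds them.

\begin{lemma}\label{l.barrier}
Let $c\in\Sigma$, $M:=|c|$ and $\eta:=M-\Re c$. There is a continuous
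$\sigma:(0,\infty)\to(-1,1)$ with $\sigma(\infty)>0$ such that
\[
MK\sigma-\eta u_1\ge-\log(1-\sigma).
\]
\end{lemma}

\begin{proof}
Put $x:=\Re c$. Since $(x-1)^2/x$ is increasing for $x>1$,
\[
\eta=\frac{(\Im c)^2}{M+x}\le\frac{(x-1)^2}{128x}\le\frac{(M-1)^2}{128M}\,.
\]
Define
\[
j:=\Big\lceil\frac2{M-1}\Big\rceil,\qquad \nu:=\frac{Mj}{j+1},\qquad
\alpha:=1-\frac1\nu\,.
\]
Then $\nu\ge M/2$ and $\nu\ge2M/(M+1)$, so $(M-1)/(2M)\le\alpha<1$. Also,
$j-1\le2/(M-1)$, so $M^{j-1}\le e^2<8$. Therefore
\begin{equation}\label{e.eta}
\eta M^{j-1}\le\frac{(M-1)^2}{16M}\le\frac{\nu\alpha^2}2\,.
\end{equation}
Set
\[
\sigma:=\alpha u_j-v,\qquad v:=\eta\sum_{r=1}^{j-1}M^{r-1}u_r\,.
\]
By \eqref{e.mono}, $u_r\le\sqrt{u_r}\le\sqrt{ju_j/r}$ for $r<j$. Moreover,
$\sum_{r<j}\sqrt{j/r}\le2\sqrt{j(j-1)}\le3(j-1)$. Hence
\[
0\le v\le\frac{48\eta}{M-1}\sqrt{u_j}\le\frac34\,\alpha\sqrt{u_j}\,.
\]
It follows that $\sigma(\infty)\ge\alpha/4$ and $|\sigma|\le\alpha\sqrt{u_j}$.
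In particular,
\[
-\log(1-\sigma)-\sigma=\sum_{k\ge2}\frac{\sigma^k}k
\le\frac{u_j}2\sum_{k\ge2}\alpha^k=\frac{\nu\alpha^2}2\,u_j\,.
\]
On the other hand, \eqref{e.K} makes $MKv+\eta u_1-v$ telescope to
$\eta M^{j-1}u_j$, and \eqref{e.mono} gives $Mu_{j+1}\ge\nu u_j$. Using
$\nu-1=\nu\alpha$ and \eqref{e.eta}, we obtain
\[
MK\sigma-\eta u_1-\sigma=\alpha(Mu_{j+1}-u_j)-\eta M^{j-1}u_j
\ge\frac{\nu\alpha^2}2\,u_j\,.
\]
The last two displays prove the lemma.
\end{proof}

\begin{proof}[Proof of the holomorphic extension in Theorem \ref{t.main}]
Fix $c\in\Sigma$. We claim that $|1-\rho_n|\le1-\sigma$ for all $n$. This is
clear for $n=0$. If it holds for $n$, then $\psi_n=cu_1-cK(1-\rho_n)$ satisfies
\[
\Re\psi_n\ge(\Re c)\,u_1-MK(1-\sigma)=MK\sigma-\eta u_1\ge-\log(1-\sigma),
\]
which is the claim for $n+1$.

Thus $|\rho_n|\le3$ and $|\psi_n|\le3|c|u_1$. Since $\Phi$ is entire and
$\Phi(0)=0$, Lemma \ref{l.cont} applies with $U=\Sigma$. Hence $F$ and
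$\theta=\rho(\infty)$ extend holomorphically to $\Sigma$. Furthermore,
$|1-\theta|\le1-\sigma(\infty)<1$, so $\theta$ has no zero in $\Sigma$.
Therefore $f=F/\theta$ extends as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.gen}(i)]
Fix an admissible pair $(\pi,p)$ with $p\le1$. Since $pg'(1)>1$, there are
$\nu>1$ and $\alpha\in(0,1)$ such that $p(1-g(1-x))\ge\nu x$ for
$x\in[0,\alpha]$. Choose an integer $j$ and then $\delta\in(0,1)$ so that
\[
\frac{\nu\alpha j}{j+1}-4\delta j\ge\alpha\,.
\]
Let $\tilde\pi$ be a complex sequence with sum $1$, and let
$\tilde p\in\mathbb C$. If $\|\tilde\pi-\pi\|$ and $|\tilde p-p|$ are small
enough, then $|\tilde p-p|\le\delta$ and $|\tilde g-g|\le\delta$ on the closed
unit disc. Run \eqref{e.rec} with $(\tilde g,\tilde p)$. We claim that for all
$n$,
\begin{equation}\label{e.ind}
|1-\rho_n|\le g(1-\alpha u_j)+\delta,\qquad |1-\psi_n|\le1-\alpha u_j\,.
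\end{equation}
The first inequality is trivial for $n=0$. If it holds for $n$, then
$|\rho_n|\le3$, and by \eqref{e.K} and \eqref{e.mono},
\begin{align*}
|1-\psi_n|&\le1-pu_1+pK|1-\rho_n|+3\delta u_1\\
&\le1-pK\big(1-g(1-\alpha u_j)\big)+4\delta u_1\\
&\le1-\nu\alpha u_{j+1}+4\delta u_1\ \le\ 1-\alpha u_j\,.
\end{align*}
Since $g$ has nonnegative coefficients, this gives the first inequality for
$n+1$. So \eqref{e.ind} holds.

We have $|\psi_n|\le6u_1$, and $|\tilde\Phi(x)|\le2\|\tilde\pi\|\,|x|$ when
$|1-x|\le1$. Thus \eqref{e.bdd} holds. In either assertion of (i), the pair
$(\pi,p)$ is locally a convergent power series in a real parameter, and this
series defines $(\tilde\pi,\tilde p)$ on a small complex disc $U$. The iterates
are holomorphic on $U$ because $|1-\psi_n|<1$. By Lemma \ref{l.cont}, $F$ and
$\psi(\infty)$ extend holomorphically to $U$. So does
$\Theta=1-G(1-\psi(\infty))$, since $|1-\psi(\infty)|\le1-\alpha$. As $\Theta>0$
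at the center of $U$, the quotient $F/\Theta$ is analytic there.
\end{proof}

\section{Derivative}

In this section, a dot denotes the derivative in $p$ with $\pi$ fixed. Put
\[
\kappa:=\frac{\P[N=1\mid N\ge1]}{1-\mu}\,.
\]
The following result includes the second formula of Theorem \ref{t.form}.

\begin{theorem}\label{t.der}
For every admissible pair, $p\dot F=\ell\,\E^*\log S$ and
\begin{equation}\label{e.der}
pf_\pi'(p)=\frac\ell\Theta\,\E^*\log S-\kappa f_\pi(p)
\ \ge\ \frac\ell\Theta\Big(\log\frac1\xi-\kappa H(\xi)\Big).
\end{equation}
\end{theorem}

\begin{proof}
We have $\Phi(\psi)=\frac m2\psi(2-\rho)-1+G(1-\psi)$ and
$G'(1-\psi)=m(1-\rho)$. Together with $\psi=pK\rho$, these give
\[
\partial_p\Phi(\psi)=\frac m2(\rho\dot\psi-\psi\dot\rho)
=\frac m2\,\rho K\rho+\frac{mp}2(\rho K\dot\rho-\dot\rho K\rho).
\]
By Lemma \ref{l.cont}, $\dot F$ is obtained by applying $\cL$ to this function.

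We claim that the last term contributes $0$. By the same lemma, each of $\rho$
and $\dot\rho$ is the sum of a constant and a bounded function $\chi$ with
$\chi(s)=O(s^{-\gamma})$. For such $\chi$,
\[
\iint k(s,t)|\chi(s)|\,\frac{ds}s\frac{dt}t
=\int|\chi(s)|u_1(s)\,\frac{ds}s<\infty.
\]
By Fubini's theorem and the symmetry of $k$, we get
$\int(\chi K\varphi-\varphi K\chi)\,ds/s=0$ for every bounded $\varphi$. If
instead $\chi$ and $\varphi$ are both constant, the integrand vanishes
identically. By bilinearity, $\rho K\dot\rho-\dot\rho K\rho$ is integrable with
respect to $ds/s$, with integral $0$. Its limit at infinity is then $0$ too, and
the claim follows.

Next, $u_au_r=u_a+u_r-u_{ar/(a+r)}$, so $\cL[u_au_r]=\log(a+r)$. Since
$\rho K\rho=\theta^2\,\E^*[u_{1+R_1}u_{R_2}]$, we conclude that
$\dot F=\frac m2\theta^2\,\E^*\log S$. Fubini's theorem applies here because
$|u_1-u_{1+R_1}u_{R_2}|\le\min(s,S/s)$.

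Differentiating $y=p(1-g(1-y))$ gives $\dot y=\theta/(1-\mu)$. By \eqref{e.N},
$p\dot\Theta=pmq\dot y=\kappa\Theta$, and the equality in \eqref{e.der} follows.
For the inequality, use Lemma \ref{l.upper} and the bound
$\E^*\log S\ge-\log\E^*[1/S]$.
\end{proof}

Write $\Lambda:=\log(1/\xi)$. Since $-(1-\xi)\log(1-\xi)\le\xi$, we have
\begin{equation}\label{e.H}
H(\xi)\le\xi(1+\Lambda).
\end{equation}

\begin{proof}[Proof of \eqref{e.main}]
In the Poisson case, $\ell/\Theta=c\theta/2$ and $\kappa=\mu/(1-\mu)$, so the
first inequality is \eqref{e.der}. Put $z:=y/2$. Since $q=e^{-y}$,
\begin{equation}\label{e.z}
c=\frac{ze^{z}}{\sinh z},\qquad \mu=\frac{ze^{-z}}{\sinh z},\qquad
\xi=\coth z-\frac1z\,.
\end{equation}
The partial fraction expansion of $\coth$ shows that $\xi/z$ is decreasing in
$z$, that is, $d\xi/dz\le\xi/z$. Hence
$1-\xi^2=d\xi/dz+2\xi/z\ge3\,d\xi/dz$, and
\[
\frac d{dz}\log\frac\mu{(1-\xi)^3}=-(1+\xi)+\frac{3}{1-\xi}\frac{d\xi}{dz}\le0.
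\]
Comparing with the limit $z\downarrow0$, we get $\mu\le t^3$, where $t:=1-\xi$.
Therefore $\kappa\xi\le t^3/(1+t+t^2)\le t^2/3$. By \eqref{e.H} and
$\Lambda=\sum_{k\ge1}t^k/k$,
\[
\Lambda-\kappa H(\xi)\ge\Lambda-\frac{t^2}3(1+\Lambda)
=t+\frac{t^2}6+\sum_{k\ge3}\Big(\frac1k-\frac1{3(k-2)}\Big)t^k>t.
\]
As $\theta t/2=(1-\mu)/c$, this is the second inequality. The third holds
because $c\mu=(z/\sinh z)^2<1$.
\end{proof}

As $c\to\infty$, we have $1-\xi\sim2/c$ and $\zeta\sim1/c$, while $\mu$ is
exponentially small. So the first lower bound in \eqref{e.main} is asymptotic to
$1/c$. In the other direction, \eqref{e.der} and Lemma \ref{l.res} give
$f'(c)\le\frac12\E^*\log S\le\E^*R\le\zeta/(1-\zeta)\sim1/c$. This proves the
assertion of Theorem \ref{t.main} about $c\to\infty$.

\begin{proof}[Proof of Theorem \ref{t.gen}(ii)]
Let $r:=\P[N=1\mid N\ge1]$ and $\bar\pi(k):=\pi[k,\infty)$. We first show that
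\begin{equation}\label{e.haz}
\P[N\ge j+1]\le(1-r)\,\P[N\ge j]\qquad(j\ge1).
\end{equation}
The variable $N$ counts the successes in a $\pi$-distributed number of
independent trials with success probability $y$. If $y=1$, then \eqref{e.haz} is
immediate from log-concavity. Otherwise, let $t_j$ be the time of the $j$th
success in an infinite sequence of such trials. Then
\[
\P[N\ge j]=\E\,\bar\pi(t_j),\qquad
\P[N\ge j+1]=\E[\bar\pi(t_j)\varphi(t_j)],
\]
where $\varphi(k):=\E\,\bar\pi(k+t_1)/\bar\pi(k)$ is nonincreasing on
$\{\bar\pi>0\}$ by log-concavity. The ratio $\P[t_j=k]/\P[t_1=k]$ is
proportional to $\binom{k-1}{j-1}$, which is nondecreasing in $k$. So
\eqref{e.haz} follows from Chebyshev's correlation inequality for the
probability measure proportional to $\bar\pi(k)\P[t_1=k]$.

We deduce that $\kappa\xi\le(1-\xi)/2$. This is trivial if $r=0$. If $r>0$, then
\eqref{e.haz} gives $\E[N-j+1\mid N\ge j]\le1/r$ for $j=2,3$. Recall that
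$2\ell(1-\mu)=\E[N;N\ge3]$, and note that $2\ell\xi=\E[N-2;N\ge3]$ and
$2/(1-\xi)=\E[N\mid N\ge2]$. Thus
\[
\frac{2\kappa\xi}{1-\xi}
=r\,\frac{\E[N-2\mid N\ge3]}{\E[N\mid N\ge3]}\,\E[N\mid N\ge2]
\le r\cdot\frac1{1+2r}\cdot\frac{1+r}r\le1.
\]
By \eqref{e.H} and the elementary inequality $\Lambda\ge2(1-\xi)/(1+\xi)$,
\[
\Lambda-\kappa H(\xi)\ge\frac{1+\xi}2\Lambda-\frac{1-\xi}2\ge\frac{1-\xi}2\,.
\]
Now \eqref{e.der} yields $pf'_\pi(p)\ge\frac12\P[N\ge2\mid N\ge1]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.gen}(iii)]
Let $\pi$ give mass $d/(d+1)$ to $1$ and mass $1/(d+1)$ to $d$, so that
$g(z)=(1+z^{d-1})/2$. Fix $p\in(0,1]$ and let $d\to\infty$. Then $p_{\rm c}\to0$,
$\theta\to1/2$, $\Theta\to p/2$, $\ell\to p/4$ and $\P[N\ge2]\sim1/d$. Lemma
\ref{l.upper} gives $F\le(1+o(1))(\log d)/d$.

The variable $Z$ is Binomial$(d-1,y)$ conditioned to be positive, so
$d/Z\to2/p$ in probability and in mean. We have $R\ge1/Z$ and, by Lemma
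\ref{l.res}, $\E^*[R-1/Z]\le\zeta^2/(1-\zeta)$. Hence $dR\to2/p$ in
$\P^*$-probability. Since $b(r)\sim r\log(1/r)$ as $r\downarrow0$, Fatou's lemma
in \eqref{e.FR} gives $F\ge(1-o(1))(\log d)/d$. Therefore
$f_\pi(p)\sim2(\log d)/(pd)$, and $f_\pi(1/2)>f_\pi(1)$ for large $d$.
\end{proof}

\section{Critical Behavior}

We return to the Poisson case, with $c=1+\eps$. By \eqref{e.z},
\begin{equation}\label{e.near}
\theta=2\eps+O(\eps^2),\qquad 1-\mu=\eps+O(\eps^2),\qquad
\xi=\eps/3+O(\eps^2).
\end{equation}
An analogue of the next lemma for critical trees conditioned on their height is
due to Curien and Le Gall \cite{CLG}.

\begin{lemma}\label{l.yule}
Under $\P^*$, the variable $\eps(1+R)$ converges in law to $\cR$ as
$\eps\downarrow0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.res}, these variables are tight, and every subsequential limit
$X$ has $\E X\le2$. Now $1+R$ is the resistance of the backbone with an extra
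edge attached at the root. This tree consists of a path whose length is
geometric with mean $1/(1-\mu)$, followed by independent copies of the whole
tree in parallel. The number of copies has the law of $Z$ given $Z\ge2$, so it
equals $2$ with probability tending to $1$. Hence $X$ has the same law as
$Y+(1/X_1+1/X_2)^{-1}$, where $Y$ is an independent Exponential$(1)$ variable.

By iteration, $X$ has the law of the resistance of the following network: keep
the first $n$ levels of edges of the Yule tree, replace the resistances on level
$n$ by independent copies of $X$, and identify the leaves. This resistance is at
least that of the first $n-1$ levels, which increases to $\cR$. So $X$
stochastically dominates $\cR$, and in particular $\cR<\infty$ a.s.

Let $i$ be the unit current flow to infinity in the Yule tree, and let $i_n$ be
its maximum on level $n$. Then $i_n\to0$ a.s. Indeed, otherwise K\"onig's lemma
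gives a ray on which $i$ is bounded below. As $i$ has finite energy, this ray
has finite total resistance, contradicting the fact that the Yule process does
not explode. Using $i$ as a test flow in the network above, and
$\sum i(e)^2\le i_n$ on level $n$, we get
$\E X\le\E\cR+2\E i_n\to\E\cR$. Together with the domination, this shows that
$X$ has the law of $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.crit}]
By Lemmas \ref{l.res} and \ref{l.upper} and \eqref{e.near},
\[
\E^*[\eps S]\le4+o(1),\qquad \E^*[1/(\eps S)]=1/3+o(1).
\]
Thus $\log(\eps S)$ is uniformly integrable, and Lemma \ref{l.yule} gives
$\E^*\log(\eps S)\to\omega$. The same two estimates and Jensen's inequality give
$\log3\le\omega\le\log4$. By Theorem \ref{t.der},
\[
\dot F(1+\eps)=2\eps^2\big(\log(1/\eps)+\omega+o(1)\big).
\]
We have $F(1^+)=0$ by Lemma \ref{l.upper}, so integration yields
\[
F(1+\eps)=\tfrac23\eps^3\big(\log(1/\eps)+\omega+\tfrac13+o(1)\big).
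\]
Dividing by $\theta$ gives the expansion of $f$. Substituting it into
$f'=\frac\theta2\E^*\log S-\frac{q}{1-\mu}f$, which is \eqref{e.der}, gives the
expansion of $f'$.
\end{proof}

By \eqref{e.near}, the first lower bound in \eqref{e.main} is asymptotic to
$\frac23\eps\log(1/\eps)$, and hence to $f'(1+\eps)$. This was the last
remaining assertion of Theorem \ref{t.main}.

\section{Open problems}

\begin{enumerate}
\item We have not optimized the constant $8$ in Theorem \ref{t.main}. The
function $\theta$ is holomorphic in the region where $\Re c>1$ and
$|ce^{1-c}|<1$. Does $f$ extend to all of this region?
\item Does $f(c)+\frac12(c+cq-2)\log(c-1)$ extend to a $C^\infty$ function on
$[1,\infty)$? By Theorem \ref{t.crit}, it is asymptotic to a constant multiple
of $(c-1)^2$ as $c\downarrow1$.
\item The derivative $f'$ is positive on $(1,\infty)$ and tends to $0$ at both
ends. Is it unimodal?
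\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BBGSS} J. Banks, J. Breuer, J. Garza-Vargas, E. Seelig and B. Simon.
A useful formula for periodic Jacobi matrices on trees. arXiv:2309.00437, 2023.
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan. The phase transition in
inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007),
3--122.
\bibitem{B14} E. I. Broman. Stochastic ordering of infinite binomial
Galton-Watson trees. \emph{ALEA} 11 (2014), 209--227.
\bibitem{B15} E. I. Broman. Stochastic ordering of infinite geometric
Galton-Watson trees. arXiv:1502.07657, 2015.
\bibitem{CLG} N. Curien and J.-F. Le Gall. The harmonic measure of balls in
random trees. \emph{Ann. Probab.} 45 (2017), 147--209.
\bibitem{HMT} M. Heydenreich, P. M\"uller and S. Terveer. Return probability on
Bienaym\'e-Galton-Watson trees and spectral asymptotics of sparse
Erd\H{o}s-R\'enyi random graphs. arXiv:2603.00344, 2026.
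\bibitem{L05} R. Lyons. Asymptotic enumeration of spanning trees.
\emph{Combin. Probab. Comput.} 14 (2005), 491--522.
\bibitem{L10} R. Lyons. Identities and inequalities for tree entropy.
\emph{Combin. Probab. Comput.} 19 (2010), 303--313.
\bibitem{LPS} R. Lyons, R. Peled and O. Schramm. Growth of the number of
spanning trees of the Erd\H{o}s-R\'enyi giant component.
\emph{Combin. Probab. Comput.} 17 (2008), 711--726.
\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.
\bibitem{McK} T. McKenzie. An Alon-Boppana bound for the non-backtracking
operator. arXiv:2609.17529, 2026.
\bibitem{Piau} D. Piau. Th\'eor\`eme central limite fonctionnel pour une marche
au hasard en environnement al\'eatoire. \emph{Ann. Probab.} 26 (1998),
1016--1040.
\bibitem{Ran} T. Ransford. \emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.
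\bibitem{St} R. B. Stinchcombe. Conductivity and spin-wave stiffness in
disordered systems: an exactly soluble model. \emph{J. Phys. C} 7 (1974),
179--203.
\end{thebibliography}

\end{document}
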